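\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\hLam}{\widehat\Lambda}
\newcommand{\rows}{\operatorname{rows}}
\newcommand{\cols}{\operatorname{cols}}
\newcommand{\et}{\varepsilon_{\mathrm{top}}}
\newcommand{\eb}{\varepsilon_{\mathrm{bot}}}

\title[A short proof of a Murnaghan--Nakayama rule]
{A short proof of the Murnaghan--Nakayama rule for dual canonical
Grothendieck functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kundu and Pattanayak recently found the expansion of $p_kg_\lambda$ in the
two-parameter basis of dual canonical Grothendieck functions. We prove their
theorem directly from the definition of these functions, using only the
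classical Jacobi--Trudi identity and the fact that $p_k^\perp$ is the derivation
sending $h_m$ to $h_{m-k}$. Column operations in one determinant show that
$p_k^\perp$ acts on $G_\mu$ by removing a ribbon and putting back a rook strip.
Each coefficient is then a sum of at most four terms, or of equal terms on the
diagonal. The same proof gives the rule for two infinite sequences of
parameters, which Kundu and Pattanayak left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $\Lambda$ be the ring of symmetric functions over
$R=\mathbb Q[\alpha,\beta]$, and let $\hLam$ be its completion by degree.
Yeliussizov's canonical stable Grothendieck function
$G_\mu=G_\mu^{(-\alpha,-\beta)}\in\hLam$ is defined \cite[Def.~3.1]{Y} by
\begin{equation}\label{def}
 G_\mu(x_1,\dots,x_n)=\frac1\Delta
 \det\left[x_i^{\mu_j+n-j}\,
 \frac{(1-\beta x_i)^{j-1}}{(1+\alpha x_i)^{\mu_j}}\right]_{i,j=1}^n,
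 \qquad \Delta=\prod_{i<j}(x_i-x_j),
\end{equation}
for all $n\ge\ell(\mu)$. It equals $s_\mu$ plus terms of higher degree. The
\emph{dual canonical functions} $g_\lambda=g_\lambda^{(\alpha,\beta)}$ form the
basis of $\Lambda$ with $\langle G_\mu,g_\lambda\rangle=\delta_{\lambda\mu}$
for the Hall pairing.

Diagrams are drawn in English notation. A \emph{corner} of $\lambda$ is a
removable box. The number $d(\lambda)$ of corners is the number of distinct
positive parts. A nonempty skew diagram $\mu/\lambda$ is a
\emph{corner-connected broken ribbon} if its occupied rows form an interval
$[a,b]$ and
\begin{equation}\label{cc}
 \mu_i\in\{\lambda_{i-1},\lambda_{i-1}+1\}\qquad(a<i\le b).
\end{equation}
For such a diagram let $D=|\mu/\lambda|$ and $r=b-a+1$, and let $c$ be the
number of edge-connected components. \emph{Ribbons} are the case $c=1$. Put
\[
 \et=\mathbf 1_{\{a>1,\ \mu_a=\lambda_{a-1}\}},\quad
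 \eb=\mathbf 1_{\{\lambda_b=\lambda_{b+1}\}},\quad
 B=r-1+\et+\eb,\quad A=D+c-B.
\]

\begin{theorem}[Kundu--Pattanayak {\cite[Theorem~A]{KP}}]\label{main}
For every partition $\lambda$ and every $k\ge1$,
\[
 p_kg_\lambda=d(\lambda)\bigl((-\alpha)^k-\beta^k\bigr)g_\lambda
 +\sum_\mu(-1)^{r-c}(\alpha+\beta)^{c-1}\,
 [z^{k-D-c+1}]\frac{1}{(1+\alpha z)^A(1-\beta z)^B}\;g_\mu ,
\]
where $\mu/\lambda$ runs over the corner-connected broken ribbons with
$D+c-1\le k$. Each coefficient in the sum is a nonzero polynomial in
$\mathbb Z[\alpha,\beta]$, homogeneous of degree $k-D$, and divisible by
$(\alpha+\beta)^{c-1}$ but not by $(\alpha+\beta)^c$.
\end{theorem}

\subsection{Previous proofs}
The proof in \cite[\S\S2--5]{KP} starts from a free-fermion theorem of Iwao,
Motegi and Scrimshaw \cite{IMS} and the noncommutative Schur functions of Fomin
and Greene \cite{FG}. It writes each coefficient as a signed sum over hook
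histories, applies three sign-reversing involutions, sums the survivors row by
row, and collapses the resulting sum over intervals by a case analysis.

The case $(\alpha,\beta)=(0,1)$ is due to Hiep and Thuy \cite[Thm.~2.1]{HT}.
A change of variables relates the general $G_\mu$ to this case \cite[\S3.1]{Y},
so their two proofs also belong in the comparison. The first is the simplest
earlier argument that I know. It quotes Yeliussizov's row and column Pieri
rules for $g_\lambda$ and composes them through Newton's identity. It then
factors the alternating sum over intermediate partitions into row factors of
five types, and applies a differential operator to the product. The second
proof uses the skew Jacobi--Trudi and bialternant formulas for the dual
functions, Cauchy--Binet, Schur complements, a rank argument, and a correction
on the diagonal.

\subsection{What is new}
We deduce Theorem~\ref{main} from a uniform rule that can be proved in the same
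way as the classical Murnaghan--Nakayama rule. Put
\[
 \gamma=\alpha+\beta,\qquad X=\frac z{1+\alpha z},\qquad
 Y=\frac z{1-\beta z},\qquad
 M_{\lambda\mu}=\sum_{k\ge1}\langle G_\mu,p_kg_\lambda\rangle\,z^{k+1}.
\]
Thus $[z^{k+1}]M_{\lambda\mu}$ is the coefficient of $g_\mu$ in $p_kg_\lambda$.
Recall that $\lambda/\nu$ is a \emph{rook strip} if it is a possibly empty set
of corners of $\lambda$, or equivalently of addable boxes of $\nu$. We write
$\rows$ and $\cols$ for the numbers of occupied rows and columns.

\begin{proposition}\label{rule}
For all partitions $\lambda$ and $\mu$,
\begin{equation}\label{eq:rule}
 M_{\lambda\mu}=\sum_\nu(-\gamma)^{|\lambda/\nu|}\,
 (-1)^{\rows(\mu/\nu)-1}X^{\cols(\mu/\nu)}\,Y^{\rows(\mu/\nu)},
\end{equation}
summed over the $\nu$ such that $\nu\subseteq\lambda\subseteq\mu$, the diagram
$\mu/\nu$ is a ribbon, and $\lambda/\nu$ is a rook strip.
\end{proposition}

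Section~\ref{s:det} writes $G_\mu$ as a determinant, Section~\ref{s:rule}
proves Proposition~\ref{rule} by column operations, and Section~\ref{s:main}
reads off Theorem~\ref{main}. The proof needs no Pieri rule, no operator
calculus, no skew function, and no formula for $g_\lambda$. It also explains
the statistics. The rook strip must fill the $c-1$ gaps of $\mu/\lambda$, which
gives $\gamma^{c-1}$, and $\et,\eb$ record whether it can also extend the two
ends. Section~\ref{s:refined}, which is not needed for Theorem~\ref{main},
extends the theorem to refined parameters.

Some ingredients have precedents. Jacobi--Trudi formulas like Lemma~\ref{JT}
are well known (see \cite{Y,HJKSS}); we prove the version we need. Shifting one
column of a determinant is the classical argument
\cite[I.3, Ex.~11]{M}, and it also enters the second proof in \cite{HT}. Rook
strips appear in Buch's coproduct formula \cite[\S6]{B}. Expansion in a fixed
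Newton interpolation basis underlies the rule for factorial Schur functions in
\cite{BHS}. The new step here is to let the Newton basis follow the boundary
of $\mu$.

\subsection{The two facts we use}
Let $h_m=0$ for $m<0$. The first fact is the Jacobi--Trudi identity
\cite[I.3, (3.7)]{M}: for integers $m_1,\dots,m_n\ge0$,
\begin{equation}\label{classical}
 \det\bigl[x_i^{m_j}\bigr]_{i,j=1}^n\big/\Delta
 =\det\bigl[h_{m_j-n+i}(x_1,\dots,x_n)\bigr]_{i,j=1}^n .
\end{equation}
The second is that the adjoint $p_k^\perp$ of multiplication by $p_k$ is a
derivation with $p_k^\perp h_m=h_{m-k}$ \cite[I.5, Ex.~3]{M}. It acts on
$\hLam$ degree by degree.

\section{A determinant for $G_\mu$}\label{s:det}

In the ring $R((w^{-1}))$ of Laurent series in $w^{-1}$, put
\[
 u=w+\alpha,\qquad v=w-\beta,\qquad\text{so that}\quad v=u-\gamma .
\]
Let $E=\prod_i(1-\beta x_i)=\bigl(\sum_{m\ge0}\beta^mh_m\bigr)^{-1}$, and
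define a linear map $\Phi\colon R((w^{-1}))\to\hLam$ by
\[
 \Phi\Bigl(\sum_m\kappa_mw^{-m-1}\Bigr)=E\sum_m\kappa_mh_m .
\]
Then $\Phi$ kills polynomials in $w$, and $\Phi(v^{-1})=1$. From
$p_k^\perp E^{-1}=\beta^kE^{-1}$ we get $p_k^\perp E=-\beta^kE$, and hence
$p_k^\perp\Phi(f)=\Phi\bigl((w^k-\beta^k)f\bigr)$. Define
\[
 [f_1,\dots,f_n]=\det\bigl[\Phi(v^{-i}f_j)\bigr]_{i,j=1}^n .
\]
This bracket is multilinear and alternating, and it vanishes if an argument
lies in $v^nR[w]$. Since $p_k^\perp$ is a derivation,
\begin{equation}\label{leibniz}
 p_k^\perp[f_1,\dots,f_n]
 =\sum_{a=1}^n\,[f_1,\dots,(w^k-\beta^k)f_a,\dots,f_n].
\end{equation}

\begin{lemma}\label{JT}
If $n\ge\ell(\mu)$ and $f_j=v^{j-1}u^{-\mu_j}$, then $G_\mu=[f_1,\dots,f_n]$.
\end{lemma}

\begin{proof}
If $\mu_n=0$, the last column of the matrix is $(0,\dots,0,1)^{\mathsf T}$.
So the bracket does not depend on $n\ge\ell(\mu)$, and it suffices to compare
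the two sides in $n$ variables, for each $n$. Since $v^{n-i}$ is monic of
degree $n-i$ in $w$, row operations replace $v^{-i}=v^{n-i}v^{-n}$ by
$w^{n-i}v^{-n}$. Now $wv^{-n}f_j=F_j(w^{-1})$, where
\[
 F_j(x)=x^{\mu_j+n-j}\,\frac{(1-\beta x)^{j-1-n}}{(1+\alpha x)^{\mu_j}}
 =:\sum_{m\ge0}\kappa_{jm}x^m .
\]
The $(i,j)$ entry has therefore become $E\sum_m\kappa_{jm}h_{m-n+i}$. By
\eqref{classical} and linearity in each column, the determinant is
$E^n\det[F_j(x_i)]/\Delta$, which is \eqref{def}.
\end{proof}

\section{Proof of Proposition~\ref{rule}}\label{s:rule}

Fix $\mu$ and $n\ge\ell(\mu)$, and put $f_j=v^{j-1}u^{-\mu_j}$ for all $j\ge1$.
Let $K=z/(1-zw)$, so that $K-Y=\sum_{k\ge1}(w^k-\beta^k)z^{k+1}$. By
Lemma~\ref{JT} and \eqref{leibniz}, as power series in $z$,
\begin{equation}\label{start}
 \sum_{k\ge1}z^{k+1}p_k^\perp G_\mu
 =\sum_{a=1}^n\,[f_1,\dots,(K-Y)f_a,\dots,f_n].
\end{equation}
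By adjointness, $M_{\lambda\mu}$ is the coefficient of $G_\lambda$ in
\eqref{start}.

\subsection*{Expanding along the boundary}
Let the lattice point $(i,j)$ be the lower right vertex of the box $(i,j)$.
Walk along the southeast boundary of $\mu$ by unit steps down and left, from
$(0,\mu_1)$ to $(\ell(\mu),0)$, and then continue down forever. Give the step
starting at $(i,j)$ the label $v^iu^{-j}$, and call the successive labels
$\varphi_0,\varphi_1,\dots$. The down step in row $j$ has label $f_j$.

If step $s$ goes down, then $\varphi_{s+1}=v\varphi_s$, and we put $Z_s=Y$. If
it goes left, then $\varphi_{s+1}=u\varphi_s$, and we put $Z_s=X$. The
identities $K=Y(1+vK)=X(1+uK)$ give
$K\varphi_s=Z_s(\varphi_s+K\varphi_{s+1})$. Iterating gives
$K\varphi_s=\sum_{t\ge s}Z_s\cdots Z_t\,\varphi_t$, which converges because $z$
divides every $Z_t$. If $s$ is the down step in row $a$, the first term is
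$Yf_a$, so
\begin{equation}\label{newton}
 (K-Y)f_a=\sum_{t>s}Z_s\cdots Z_t\,\varphi_t .
\end{equation}

\subsection*{Removing a ribbon}
Substitute \eqref{newton} into \eqref{start}. If step $t$ goes down, then
$\varphi_t=f_j$ with $j>a$. The bracket then vanishes, because either $j\le n$
and $f_j$ is repeated, or $j>n$ and $f_j\in v^nR[w]$.

There remain the pairs of a down step $s$ and a later left step $t$. As usual,
these correspond bijectively to the ribbons $\mu/\nu$: the steps $s,\dots,t$
form the southeast border of the ribbon. If $s$ lies in row $a$ and $t$ lies
under the box $(b,q)$, then $\varphi_t=v^bu^{-q}$ and
\[
 \nu_i=\mu_{i+1}-1\quad(a\le i<b),\qquad \nu_b=q-1,\qquad
 \nu_i=\mu_i\quad(i\notin[a,b]).
\]
The border has one left step for each column of the ribbon and one down step
for each row, so $Z_s\cdots Z_t=X^{\cols(\mu/\nu)}Y^{\rows(\mu/\nu)}$. Move
$\varphi_t$ from position $a$ to position $b$ of the bracket. This gives the
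sign $(-1)^{b-a}=(-1)^{\rows(\mu/\nu)-1}$, and positions $a,\dots,b$ now hold
$f_{a+1},\dots,f_b,\varphi_t$.

\subsection*{Putting back a rook strip}
The argument in position $i\notin[a,b]$ is $v^{i-1}u^{-\nu_i}$. Since
$v=u-\gamma$, the argument in position $i\in[a,b]$ is
\begin{equation}\label{split}
 v^iu^{-(\nu_i+1)}=v^{i-1}u^{-\nu_i}-\gamma\,v^{i-1}u^{-(\nu_i+1)} .
\end{equation}
If $i>a$ and $\nu_i=\nu_{i-1}$, the last term is a multiple of the argument in
position $i-1$. Delete all such terms by column operations, working from right
to left. The other $i\in[a,b]$ are exactly the rows in which a box of $\mu/\nu$
is addable to $\nu$. In each of these rows, \eqref{split} either keeps the part
$\nu_i$ or increases it by one with a factor $-\gamma$. By multilinearity and
Lemma~\ref{JT}, the bracket is therefore
\[
 \sum_{\substack{\nu\subseteq\lambda\subseteq\mu\\
 \lambda/\nu\text{ a rook strip}}}(-\gamma)^{|\lambda/\nu|}\,G_\lambda .
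\]
Taking the coefficient of $G_\lambda$ in \eqref{start} gives \eqref{eq:rule}.
\qed

\section{Proof of Theorem~\ref{main}}\label{s:main}

Read the boxes of a skew diagram row by row from the top, each row from right
to left. By \eqref{cc}, a nonempty diagram is a corner-connected broken ribbon
exactly when every move from one box to the next is a unit move left, down, or
diagonally down and left. There are then $c-1$ diagonal moves.

Suppose that $\nu$ occurs in \eqref{eq:rule}. A box of $\lambda/\nu$ is addable
to $\nu$, so the ribbon $\mu/\nu$ has no box directly above it or directly to
its left. In reading the ribbon, we therefore enter this box by a left move,
unless it is first, and leave it by a down move, unless it is last. So no two
boxes of $\lambda/\nu$ are consecutive, and deleting one that is not an end of
the ribbon creates one diagonal move.

If $\lambda=\mu$, it follows that the ribbon is a single box, which can be any
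corner of $\lambda$. Since $1/X-1/Y=\gamma$, we get
$M_{\lambda\lambda}=-d(\lambda)\gamma XY=d(\lambda)(X-Y)$. The coefficient of
$z^{k+1}$ is $d(\lambda)\bigl((-\alpha)^k-\beta^k\bigr)$, as required.

If $\lambda\ne\mu$, it follows that $M_{\lambda\mu}=0$ unless $\mu/\lambda$ is
a corner-connected broken ribbon. In that case, let $[a,b]$ be its rows. Then
$\lambda/\nu$ consists of
\begin{enumerate}
\item[(i)] the $c-1$ boxes $(i-1,\mu_i)$ with $a<i\le b$ and
 $\mu_i=\lambda_{i-1}$, one for each diagonal move;
\item[(ii)] possibly the box $(a-1,\mu_a)$ above the first box of
 $\mu/\lambda$;
\item[(iii)] possibly the box $(b,\lambda_b)$ to the left of the last box of
 $\mu/\lambda$.
\end{enumerate}
Conversely, any such set completes $\mu/\lambda$ to a chain of left and down
moves, so it occurs exactly when its boxes are corners of $\lambda$. Since
$\mu_i>\lambda_i$ for $i\in[a,b]$, the boxes (i) are always corners, and box
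(ii) is a corner exactly when $\et=1$. Box (iii) is a corner exactly when
$\eb=0$.

The boxes (i) alone give a ribbon with $r$ rows and $D+c-1$ boxes, hence
$D+c-r$ columns. Box (ii) adds a row and multiplies the term of \eqref{eq:rule}
by $\gamma Y$. Box (iii) adds a column and multiplies it by $-\gamma X$. Using
$1+\gamma Y=Y/X$ and $1-\gamma X=X/Y$, we obtain
\begin{align*}
 M_{\lambda\mu}
 &=(-\gamma)^{c-1}(-1)^{r-1}X^{D+c-r}Y^r\,
   (1+\gamma Y)^{\et}(1-\gamma X)^{1-\eb}\\
 &=(-1)^{r-c}\gamma^{c-1}X^AY^B .
\end{align*}
As $A+B=D+c$, the coefficient of $z^{k+1}$ is $(-1)^{r-c}\gamma^{c-1}Q$, where
\[
 Q=[z^N]\,(1+\alpha z)^{-A}(1-\beta z)^{-B},\qquad N=k-D-c+1 .
\]
This is the stated formula, and $Q=0$ if $N<0$. If $N\ge0$, then
$Q\in\mathbb Z[\alpha,\beta]$ is homogeneous of degree $N$, so $\gamma^{c-1}Q$
is homogeneous of degree $k-D$. Finally, as in \cite{KP}, we evaluate on the
line $\alpha+\beta=0$:
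\[
 Q(-1,1)=[z^N](1-z)^{-(D+c)}>0 .
\]
Hence $Q$ is nonzero and is not divisible by $\alpha+\beta$. \qed

\begin{example}
For $\lambda=(2,1)$ and $\mu=(3,2)$, the sum \eqref{eq:rule} runs over
$\nu=(1,1)$ and $\nu=(1)$. It equals
$\gamma X^2Y^2-\gamma^2X^3Y^2=\gamma X^3Y$. In particular, $g_{(3,2)}$ has
coefficient $\alpha+\beta$ in $p_3g_{(2,1)}$.
\end{example}

\section{A by-product: refined parameters}\label{s:refined}

The closing remark of \cite[\S7]{KP} asks for an extension of
Theorem~\ref{main} to parameters $\alpha_1,\alpha_2,\dots$ and
$\beta_1,\beta_2,\dots$. (It asks the same for the hook-history formula, which
we neither use nor treat.) The refined $G_\mu$ of Hwang, Jang, Kim, Song and
Song \cite[Def.~1.1]{HJKSS}, with the signs of their $\alpha_j$ reversed, is
obtained by replacing the fraction inside the determinant \eqref{def} by
\[
 \prod_{m<j}(1-\beta_mx_i)\Big/\prod_{m\le\mu_j}(1+\alpha_mx_i).
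\]
Define $g_\lambda$ and $M_{\lambda\mu}$ as before, and put
$X_j=z/(1+\alpha_jz)$ and $Y_i=z/(1-\beta_iz)$.

\begin{theorem}
For the refined functions, $M_{\lambda\lambda}=\sum_{(i,j)}(X_j-Y_i)$, summed
over the corners of $\lambda$. If $\mu/\lambda$ is a corner-connected broken
ribbon with rows $[a,b]$, then
\[
 M_{\lambda\mu}=(-1)^{r-c}
 \prod_{\substack{a<i\le b\\ \mu_i=\lambda_{i-1}}}(\alpha_{\mu_i}+\beta_{i-1})
 \prod_{j=\lambda_b+\eb}^{\mu_a-\et}X_j
 \prod_{i=a-\et}^{b-1+\eb}Y_i .
\]
In all other cases $M_{\lambda\mu}=0$.
\end{theorem}

\begin{proof}
Put $u_j=w+\alpha_j$ and $v_i=w-\beta_i$, and replace each label $v^iu^{-j}$ by
$v_1\cdots v_i/(u_1\cdots u_j)$. Let $\Phi_i$ and $E_i$ be $\Phi$ and $E$ with
$\beta=\beta_i$, and set
\[
 [f_1,\dots,f_n]=\det\bigl[\Phi_i\bigl(f_j/(v_1\cdots v_i)\bigr)\bigr]_{i,j=1}^n .
\]
This vanishes if an argument lies in $v_1\cdots v_nR[w]$. The proof of
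Lemma~\ref{JT} applies after $E_i$ is factored out of row $i$, with
$v_{i+1}\cdots v_n$, $v_1\cdots v_n$ and $E_1\cdots E_n$ in place of $v^{n-i}$,
$v^n$ and $E^n$. Since $p_k^\perp$ multiplies $E_1\cdots E_n$ by
$-\sum_{a\le n}\beta_a^k$, equation \eqref{leibniz} holds with $w^k-\beta_a^k$
in position $a$.

In Section~\ref{s:rule}, the down step in row $i$ now multiplies the label by
$v_i$ and has $Z_s=Y_i$. The left step in column $j$ multiplies it by $u_j$ and
has $Z_s=X_j$. Equations \eqref{start} and \eqref{newton} hold with $K-Y_a$,
and \eqref{split} holds with $\alpha_{\nu_i+1}+\beta_i$ in place of $\gamma$.
So Proposition~\ref{rule} holds with the summand
\[
 (-1)^{\rows(\mu/\nu)-1}
 \prod_{(i,j)\in\lambda/\nu}(-\alpha_j-\beta_i)
 \prod_{\text{columns $j$ of }\mu/\nu}X_j
 \prod_{\text{rows $i$ of }\mu/\nu}Y_i .
\]

The partitions $\nu$ are those listed in Section~\ref{s:main}. For
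$\lambda=\mu$, the corner $(i,j)$ contributes
$-(\alpha_j+\beta_i)X_jY_i=X_j-Y_i$. For $\lambda\ne\mu$, the boxes (i) give a
ribbon in rows $a,\dots,b$ and columns $\lambda_b+1,\dots,\mu_a$. When they are
available, the optional boxes (ii) and (iii) give the factors
\[
 1+(\alpha_{\mu_a}+\beta_{a-1})Y_{a-1}=\frac{Y_{a-1}}{X_{\mu_a}},
 \qquad
 1-(\alpha_{\lambda_b}+\beta_b)X_{\lambda_b}=\frac{X_{\lambda_b}}{Y_b}.
\]
Multiplying gives the stated product.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B} A.~S. Buch,
\emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians},
Acta Math. \textbf{189} (2002), 37--78.

\bibitem{BHS} D.~Bump, A.~Hardt and T.~Scrimshaw,
\emph{Factorial Fock free fermions}, arXiv:2410.06582.

\bibitem{FG} S.~Fomin and C.~Greene,
\emph{Noncommutative Schur functions and their applications},
Discrete Math. \textbf{193} (1998), 179--200.

\bibitem{HT} Dang Tuan Hiep and Do Le Hai Thuy,
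\emph{A Murnaghan--Nakayama rule for dual stable Grothendieck functions},
arXiv:2611.07795.

\bibitem{HJKSS} B.-H. Hwang, J.~Jang, J.~S. Kim, M.~Song and U-K. Song,
\emph{Refined canonical stable Grothendieck polynomials and their duals,
Part~1}, arXiv:2104.04251.

\bibitem{IMS} S.~Iwao, K.~Motegi and T.~Scrimshaw,
\emph{Free fermionic probability theory and $K$-theoretic Schubert calculus},
arXiv:2311.01116.

\bibitem{KP} S.~Kundu and S.~Pattanayak,
\emph{Hook histories and a two-parameter Murnaghan--Nakayama rule for dual
canonical Grothendieck functions}, arXiv:2611.26397.

\bibitem{M} I.~G. Macdonald,
\emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Y} D.~Yeliussizov,
\emph{Duality and deformations of stable Grothendieck polynomials},
J. Algebraic Combin. \textbf{45} (2017), 295--344; arXiv:1601.01581.

\end{thebibliography}

\end{document}
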